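\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\NP}{{\sf NP}}
\DeclareMathOperator{\cw}{cw}
\spnewtheorem{oproblem}{Open Problem}{\bfseries}{\itshape}

\title{Colouring Diamond-free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Dross and Paulusma determined the complexity of {\sc Colouring} on $(\mbox{diamond},H)$-free graphs for every graph~$H$ with at most five vertices. Their contribution was the case $H=P_1+2P_2$, which they settled by a long proof that these graphs have bounded clique-width. We settle this case with four short lemmas that use neither clique-width nor any earlier result on graph classes. We also give a short self-contained proof of the clique-width theorem itself, in the stronger form that $(\mbox{diamond},P_1+2P_2)$-free graphs have bounded linear rank-width.
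\end{abstract}

\section{Introduction}\label{s-intro}

An instance of {\sc Colouring} consists of a graph~$G$ and an integer~$k$, and the question is whether $V(G)$ is the union of~$k$ independent sets. Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01} classified its complexity on all classes defined by one forbidden induced subgraph. For two forbidden induced subgraphs only parts of the classification are known. One such part concerns the {\em diamond}, which is~$K_4$ with one edge deleted (see Section~\ref{s-prelim} for further notation).

\subsection{Our Main Result}

We give a simpler proof of the following dichotomy of Dabrowski, Dross and Paulusma~\cite{DDP17}.

\begin{theorem}\label{t-colouring}
Suppose that~$H$ has at most five vertices. If~$H$ is a linear forest, then {\sc Colouring} on $(\mbox{diamond},H)$-free graphs has a polynomial-time algorithm. For every other~$H$, it is \NP-complete.
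\end{theorem}

All cases except $H=P_1+2P_2$ were known before~\cite{DDP17}, and we quote them from the same earlier work (Lemma~\ref{l-known}). For the remaining case, the authors of~\cite{DDP17} bound the clique-width and then apply the algorithms of~\cite{KR03,Oum08}. Their bound rests on a $k$-partite extension of the canonical decomposition of bipartite graphs~\cite{FGV99} and on earlier bounds for $S_{1,2,3}$-free bipartite graphs and $(\mbox{diamond},P_2+P_3)$-free graphs. It also needs separate analyses around an induced~$C_5$, a~$K_4$ and a triangle. We use none of this. Our proof of the case $H=P_1+2P_2$ consists of Lemmas~\ref{l-local}--\ref{l-mis}, and Theorem~\ref{t-colouring} is fully proved by the end of Section~\ref{s-colouring}.

\subsection{Methodology}

In a $(\mbox{diamond},P_1+2P_2)$-free graph, the vertices with no neighbour on a given edge induce a complete or a complete bipartite graph. We draw two conclusions from this. First, $\chi\leq\max\{\omega,10\}$, which decides all instances with $k\geq10$. Second, there are only $O(n^3)$ maximal independent sets, so instances with $k\leq9$ can be decided by exhaustive search.

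Both steps have precedents. A bound of the form $\chi\leq\max\{\omega,c\}$ was used to colour $(\mbox{diamond},P_6)$-free graphs by Goedgebeur, Huang, Ju and Merkel~\cite{GHJM}, and Ju and Huang~\cite{JH} studied this approach in general. Our inequality is not new: sharper ones were proved, with considerably more work, for the larger class of $(\mbox{diamond},P_2+P_4)$-free graphs by Angeliya, Karthick and Huang~\cite{AKH} and by Wang~\cite{Wang}. The idea of looking at the non-neighbours of the edges of a maximum clique goes back to Wagon~\cite{Wagon}, and Bharathi and Choudum~\cite{BC} applied it to diamond-free graphs. Our count of maximal independent sets adapts Farber's argument for $2P_2$-free graphs~\cite{Farber}; a polynomial bound also follows from the work of Balas and Yu~\cite{BY}.

\subsection{Consequences for Clique-Width}

The clique-width bound of~\cite{DDP17} has uses beyond {\sc Colouring}, so we reprove it too. We bound the linear rank-width, the path-like version of the rank-width of Oum and Seymour~\cite{OS06}. This gives a stronger statement. We have not tried to optimize the constant.

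\begin{theorem}\label{t-width}
Every $(\mbox{diamond},P_1+2P_2)$-free graph has linear rank-width at most~$68$. In particular, these graphs have bounded clique-width.
\end{theorem}

The proof is in Sections~\ref{s-sufficient} and~\ref{s-diamond}. As in~\cite{DDP17}, we treat large cliques separately, and exploit complete bipartite non-neighbourhoods and $2P_2$-free pairs of independent sets. The difference is that we partition the graph around an arbitrary edge, rather than around a cycle. A single lemma on three independent sets (Lemma~\ref{l-triple}) then handles graphs with and without triangles together. The paper~\cite{DDP17} also obtains, as by-products, bounds for three classes of $(K_3,H)$-free graphs where~$H$ has six vertices. These are not needed for either theorem, and we do not reprove them.

\subsection{Future Work}

Both of our proofs depend on the very simple structure of the non-neighbourhood of an edge. This structure is lost in the next two cases listed in~\cite{DDP17}.

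\begin{oproblem}
Can the method of Section~\ref{s-sufficient} be extended to $(\mbox{diamond},H)$-free graphs for $H=P_1+P_2+P_3$ or $H=P_1+P_5$?
\end{oproblem}

\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write~$P_t$, $C_t$ and~$K_t$ for the $t$-vertex path, cycle and complete graph, $G+H$ for a disjoint union, and~$sG$ for the disjoint union of~$s$ copies of~$G$. A {\em linear forest} is a disjoint union of paths, and the {\em claw} is~$K_{1,3}$. A graph is {\em $(H_1,H_2)$-free} if neither~$H_1$ nor~$H_2$ occurs in it as an induced subgraph. The chromatic number and the clique number are denoted by~$\chi$ and~$\omega$. One or both sides of a complete bipartite graph may be empty.

We write~$N(x)$ for the neighbourhood of~$x$, and put $N_D(x)=N(x)\cap D$. For an edge~$uv$, let $U_{uv}=V(G)\setminus(N(u)\cup N(v))$. A set or vertex is {\em complete} to a set disjoint from it if all possible edges between them are present, and {\em anti-complete} if none is. A vertex outside~$D$ is {\em mixed} on~$D$ if it has a neighbour and a non-neighbour in~$D$. A family of sets is {\em nested} if it is totally ordered by inclusion.

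The following results predate~\cite{DDP17}. We use them only for the cases $H\neq P_1+2P_2$ of Theorem~\ref{t-colouring}.

\begin{lemma}\label{l-known}
On $(\mbox{diamond},H)$-free graphs, {\sc Colouring} is
\begin{enumerate}[(i)]
\item \NP-complete if~$H$ has an induced cycle or claw~\cite{KKTW01};
\item polynomial-time solvable if~$H$ is $sP_1+P_2$ for some~$s$~\cite{DGP14}, $2P_1+P_3$~\cite{BDHP17,DHP19}, $P_2+P_3$~\cite{DHP19}, $P_1+P_4$~\cite{BLM04} or~$P_5$~\cite{AM02}.
\end{enumerate}
\end{lemma}

\noindent
{\bf From now on, $G=(V,E)$ is a $(\mbox{diamond},P_1+2P_2)$-free graph on~$n$ vertices.}

\begin{lemma}\label{l-local}
\begin{enumerate}[(i)]
\item For every vertex~$u$, the components of $G[N(u)]$ are complete, and at most two of them have an edge.
\item Every $(P_1+P_2)$-free induced subgraph of~$G$ is complete or complete bipartite. This applies to $G[U_{uv}]$ for every edge~$uv$.
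\end{enumerate}
\end{lemma}

\begin{proof}
(i) An induced~$P_3$ in~$N(u)$ would form a diamond with~$u$. Three components with an edge would contain an induced $P_1+2P_2$.

(ii) In a $(P_1+P_2)$-free graph, being equal or non-adjacent is an equivalence relation, so the graph is complete multipartite. If it has at least three parts, then each part is a single vertex, as there is no diamond. Finally, an induced $P_1+P_2$ in~$U_{uv}$ would form a $P_1+2P_2$ with~$u$ and~$v$.
\qed
\end{proof}

\begin{lemma}\label{l-clique}
Let~$K$ be a maximum clique of~$G$, and suppose that $|K|\geq5$. Then each vertex outside~$K$ has at most one neighbour in~$K$, and $G-K$ is complete or complete bipartite.
\end{lemma}

\begin{proof}
A vertex outside~$K$ has a non-neighbour in~$K$, so two neighbours in~$K$ would give a diamond. Hence any three vertices outside~$K$ are anti-complete to some edge of~$K$, and cannot induce $P_1+P_2$. Now apply Lemma~\ref{l-local}(ii).
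\qed
\end{proof}

\noindent
{\bf Clique-Width.}
The rest of this section is needed only for Theorem~\ref{t-width}. The {\em clique-width} $\cw(G)$ is the least number of labels with which~$G$ can be built from single labelled vertices by taking disjoint unions, adding all edges between two different label classes, and giving all vertices of one label another label.

For disjoint $X,Y\subseteq V$, let $r(X,Y)$ be the rank over $\mathrm{GF}(2)$ of the $X\times Y$ submatrix of the adjacency matrix. The function~$r$ is symmetric, and it is monotone and subadditive in each argument. Moreover, $r(X,Y)\leq|X|$, and $r(X,Y)\leq1$ if no vertex of~$X$ is mixed on~$Y$. For $S\subseteq V$, let~$w(S)$ be the least~$k$ such that~$S$ has a linear order in which every initial segment~$P$ satisfies $r(P,S\setminus P)\leq k$. The {\em linear rank-width} of~$G$ is~$w(V)$. We need three standard facts.

\begin{enumerate}[\bf F{a}ct 1.]
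\item If~$X$ and~$Y$ are disjoint, then $w(X\cup Y)\leq\max\{w(X),w(Y)\}+r(X,Y)$.
\item Let $L_1,\ldots,L_m$ partition~$S$. If $w(L_j)\leq c$ and $r(L_1\cup\cdots\cup L_j,\,L_{j+1}\cup\cdots\cup L_m)\leq k$ for all~$j$, then $w(S)\leq c+2k$.
\item $\cw(G)\leq2^{w(V)}+1$.
\end{enumerate}

For Facts~1 and~2, concatenate optimal orders of the parts. Suppose that an initial segment ends inside some part. Each edge leaving the segment lies within that part, or crosses the cut just before the part, or crosses the cut just after it. Subadditivity gives both bounds.

For Fact~3, add the vertices one at a time in an optimal order. Maintain the property that two vertices already added share a label exactly when they have the same neighbours among the vertices still to come. This takes at most $2^{w(V)}$ labels. Each new vertex is created with a spare label and joined to the label classes that make up its earlier neighbours. Renaming labels then restores the property.

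\section{The Colouring Algorithm}\label{s-colouring}

The first lemma of this section deals with instances that have many colours, and the second with those that have few.

\begin{lemma}\label{l-chi}
$\chi(G)\leq\max\{\omega(G),10\}$.
\end{lemma}

\begin{proof}
Put $\omega=\omega(G)$, and suppose first that $\omega\leq4$. We may assume that~$G$ has an edge~$uv$. By Lemma~\ref{l-local}, three colours suffice for each of~$N(u)$ and~$N(v)$, and four suffice for~$U_{uv}$. These three sets cover~$V$.

Now suppose that $\omega\geq5$, and colour a maximum clique~$K$ with $1,\ldots,\omega$. By Lemma~\ref{l-clique}, at most one colour is forbidden at each remaining vertex. If $G-K$ is bipartite, use colours $1,2$ on one side and $3,4$ on the other. Otherwise $G-K$ is complete and has at most~$\omega$ vertices. By Hall's theorem these can be given distinct allowed colours, unless there are exactly~$\omega$ of them and the same colour is forbidden at all of them. In that case they would form a clique of size $\omega+1$ with a vertex of~$K$, a contradiction.
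\qed
\end{proof}

\begin{lemma}\label{l-mis}
In polynomial time one can compute a family of $O(n^3)$ independent sets of~$G$ that includes all the maximal ones.
\end{lemma}

\begin{proof}
Let $V=\{x_1,\ldots,x_n\}$ and $V_i=\{x_1,\ldots,x_i\}$. For an independent set $J\subseteq V_i$, obtain~$g_i(J)$ from~$J$ by scanning $x_{i+1},\ldots,x_n$ and adding each vertex that has no neighbour in the current set. Our family consists of $g_0(\emptyset)$ and the sets $g_i(J\cup\{x_i\})$, where $x_hx_i$ is an edge with $h<i$ and~$J$ is a maximal independent set of $G[V_{i-1}\cap U_{x_hx_i}]$. By Lemma~\ref{l-local}(ii), this last graph is complete or complete bipartite. So each edge gives at most~$n$ sets~$J$, and they are easily listed.

Let~$I$ be a maximal independent set of~$G$. Take the least $i\geq0$ such that $I\cap V_j$ is a maximal independent set of~$G[V_j]$ for every $j\geq i$. Then $I=g_i(I\cap V_i)$, so we are done if $i=0$. Otherwise some $x_h\in V_{i-1}\setminus I$ has no neighbour in $J=I\cap V_{i-1}$. As~$x_h$ has a neighbour in $I\cap V_i$, we have $x_i\in I$ and $x_hx_i\in E$. Thus $J\subseteq V_{i-1}\cap U_{x_hx_i}$. Every other vertex of $V_{i-1}\cap U_{x_hx_i}$ has a neighbour in $I\cap V_i$, and this neighbour is not~$x_i$, so it lies in~$J$. Hence~$J$ is maximal in that set, and~$I$ belongs to our family.
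\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{t-colouring}.}
We begin with $H=P_1+2P_2$. Let $(G,k)$ be an instance. If $k\geq10$, then by Lemma~\ref{l-chi} the answer is yes exactly when $k\geq\omega(G)$. This can be tested in polynomial time: as~$G$ is diamond-free, the ends of an edge together with their common neighbours form the unique maximal clique containing that edge. If $k\leq9$, the answer is yes exactly when~$V$ is the union of at most~$k$ members of the family from Lemma~\ref{l-mis}, and we try all of the polynomially many choices.

Every linear forest with at most five vertices is an induced subgraph of one of $4P_1+P_2$, $2P_1+P_3$, $P_2+P_3$, $P_1+P_4$, $P_5$ and $P_1+2P_2$. Every graph that is not a linear forest has an induced cycle or claw. So Lemma~\ref{l-known} covers all other cases.
\qed

\section{Sufficient Conditions for Small Width}\label{s-sufficient}

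We now turn to Theorem~\ref{t-width}. We first prove two lemmas about a pair of independent sets, and then combine them to deal with three.

\begin{lemma}\label{l-rank}
Let~$X$ and~$Y$ be disjoint independent sets of~$G$, and let~$z$ be a vertex complete to~$X$. If each vertex of~$Y$ is adjacent to~$z$ or complete to~$X$, then $r(X,Y)\leq3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-local}(i), at most two edges join~$X$ to $Y\cap N(z)$, so $r(X,Y\cap N(z))\leq2$. The rest of~$Y$ is complete to~$X$ and adds at most~$1$ to the rank.
\qed
\end{proof}

The structure behind the next lemma is well known: the bipartite complement is a disjoint union of chain graphs.

\begin{lemma}\label{l-bip}
If~$X$ and~$Y$ are disjoint independent sets of~$G$, then $w(X\cup Y)\leq3$.
\end{lemma}

\begin{proof}
Let~$F$ be the bipartite graph with sides~$X$ and~$Y$ whose edges are the non-edges of~$G$ between these sets. Two vertices $x,x'$ with a common $F$-neighbour~$z$ have nested $F$-neighbourhoods. Indeed, otherwise $G[X\cup Y]$ has an induced~$2P_2$ with edges~$xy$ and~$x'y'$, and adding~$z$ gives a $P_1+2P_2$.

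Let~$C$ be a component of~$F$ with an edge, and let $x\in X\cap C$ have maximum $F$-degree. The $F$-neighbourhood of any vertex at distance~$2$ from~$x$ in~$F$ is contained in that of~$x$. Hence~$x$ is $F$-adjacent to all of $Y\cap C$, and so the $F$-neighbourhoods of the vertices of $Y\cap C$ are nested. List $Y\cap C$ in increasing order of these neighbourhoods. Insert each vertex of $X\cap C$ immediately before its first $F$-neighbour. Now a vertex of $X\cap C$ is $F$-adjacent to a vertex of $Y\cap C$ exactly when it precedes that vertex.

Concatenate the lists of all components, including those with one vertex. Let~$P$ be an initial segment whose last vertex lies in the component~$C$. In~$G$, the neighbourhood in $(X\cup Y)\setminus P$ of a vertex of~$P$ is one of $X\setminus P$, $Y\setminus P$ and $Y\setminus(P\cup C)$. The rank is therefore at most~$3$.
\qed
\end{proof}

Let $A,B,D$ be pairwise disjoint independent sets of~$G$. We call $(A,B,D)$ a {\em good triple} if:
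\begin{enumerate}[(a)]
\item the sets~$N_D(a)$ for $a\in A$ are nested, and so are the sets~$N_D(b)$ for $b\in B$;
\item if $a\in A$ and $b\in B$ are non-adjacent, then $N_D(a)=N_D(b)$ or $N_D(a)\cup N_D(b)=D$.
\end{enumerate}
A good triple stays good when~$A$ and~$B$ are replaced by subsets.

\begin{lemma}\label{l-triple}
Let $(A,B,D)$ be a good triple. Let~$M$ consist of the vertices of $A\cup B$ that are mixed on~$D$, and put $R=(A\cup B)\setminus M$. Then $r(D\cup M,R)\leq7$ and $w(D\cup M)\leq29$.
\end{lemma}

\begin{proof}
We may assume that $D\neq\emptyset$. By~(a), some $z\in D$ is complete to $B\cap M$. A vertex of $A\cap R$ that is not adjacent to~$z$ has no neighbour in~$D$, so by~(b) it is complete to $B\cap M$. Lemma~\ref{l-rank} gives $r(B\cap M,A\cap R)\leq3$, and by symmetry $r(A\cap M,B\cap R)\leq3$. Since $r(D,R)\leq1$, the first bound follows.

For the second bound we discard~$R$, so that every vertex of $A\cup B$ is mixed on~$D$. Let $X_1\subsetneq\cdots\subsetneq X_{m-1}$ be the distinct sets~$N_D(a)$ with $a\in A$, and put $X_0=\emptyset$ and $X_m=D$. For $1\leq j\leq m$, define
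\begin{align*}
D_j&=X_j\setminus X_{j-1},\\
A_j&=\{a\in A: N_D(a)=X_j\},\\
B_j&=\{b\in B: j\mbox{ is the least index with }N_D(b)\cup X_j=D\}.
\end{align*}
The sets $L_j=A_j\cup B_j\cup D_j$ partition $D\cup M$. Every~$D_j$ is non-empty, and so is every~$A_j$ with $j<m$. By Fact~2, the next two claims give $w(D\cup M)\leq7+2\cdot11=29$.

\medskip\noindent
{\bf Claim 1.} {\em $w(L_j)\leq7$ for all~$j$.}\\
Let~$B_j'$ be the set of vertices of~$B_j$ with a neighbour in~$D_j$. By~(a), some vertex of~$D_j$ is complete to~$B_j'$. This vertex is also complete to~$A_j$, so $r(B_j',A_j)\leq3$ by Lemma~\ref{l-rank}. Split~$L_j$ into $D_j\cup B_j'$ and $A_j\cup(B_j\setminus B_j')$. The rank between these two sets is at most $r(D_j,A_j)+r(B_j',A_j)\leq4$. The claim follows from Lemma~\ref{l-bip} and Fact~1.

\medskip\noindent
{\bf Claim 2.} {\em $r(L_1\cup\cdots\cup L_j,\,L_{j+1}\cup\cdots\cup L_m)\leq11$ for $1\leq j<m$.}\\
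Let $A^-,B^-,D^-$ be the parts of $A,B,D$ that lie in $L_1\cup\cdots\cup L_j$, and let $A^+,B^+,D^+$ be the remaining parts. Note that $D^-=X_j$. If $a\in A^-$ and $b\in B^+$, then $N_D(a)\cup N_D(b)\subseteq X_j\cup N_D(b)\neq D$. So by~(b),
\begin{equation}\label{e-star}
a\in A^-\mbox{ and }b\in B^+\mbox{ are adjacent whenever }N_D(a)\neq N_D(b).
\end{equation}
As $A,B,D$ are independent, there are six pairs of sets to consider. By definition, $A^-$ is anti-complete to~$D^+$, while~$D^-$ is complete to~$A^+$ and~$B^-$ is complete to~$D^+$. These three pairs contribute at most~$2$ in total. Each of the other three contributes at most~$3$, by Lemma~\ref{l-rank}:
\begin{itemize}
\item For $(B^-,A^+)$, take $z\in D_{j+1}$. It is complete to both sets.
\item For $(A^-,B^+)$, take $z\in X_1$. It is complete to~$A^-$. By~\eqref{e-star}, every vertex of~$B^+$ that is not adjacent to~$z$ is complete to~$A^-$.
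\item For $(D^-,B^+)$, take $z\in A_j$. It is complete to~$D^-$. By~\eqref{e-star}, every $b\in B^+$ that is not adjacent to~$z$ has $N_D(b)=N_D(z)=D^-$.
\end{itemize}
This proves Claim~2 and the lemma.
\qed
\end{proof}

\section{The Clique-Width Bound}\label{s-diamond}

{\em Proof of Theorem~\ref{t-width}.}
By Fact~3, it suffices to show that $w(V)\leq68$. We may assume that~$G$ has an edge.

\medskip\noindent
{\bf Case 1:} $\omega(G)\geq5$.\\
Let~$K$ be as in Lemma~\ref{l-clique}. List the vertices of~$K$, each followed immediately by its neighbours outside~$K$, and put the remaining vertices last. Consider the edges leaving an initial segment. Those inside~$K$ contribute at most~$1$ to the rank, and those inside $G-K$ contribute at most~$2$. All the others are incident with the last vertex of~$K$ in the segment. Hence $w(V)\leq4$.

\medskip\noindent
{\bf Case 2:} $\omega(G)\leq4$.\\
Fix any edge~$uv$. Let~$A$ consist of the isolated vertices of $G[N(u)]$ other than~$v$, and let~$B$ consist of the isolated vertices of $G[N(v)]$ other than~$u$. Then~$A$ is anti-complete to~$v$ and~$B$ is anti-complete to~$u$, so~$A$ and~$B$ are disjoint independent sets. If $G[U_{uv}]$ is complete bipartite, let~$U_1$ and~$U_2$ be its sides. Otherwise~$U_{uv}$ is a clique by Lemma~\ref{l-local}(ii), and we put $U_1=U_2=\emptyset$.

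Let $W=A\cup B\cup U_1\cup U_2$. Apart from~$u$ and~$v$, the set $V\setminus W$ contains at most six vertices of each of~$N(u)$ and~$N(v)$, by Lemma~\ref{l-local}(i), and at most four vertices of~$U_{uv}$. Thus $|V\setminus W|\leq18$. By Fact~1, it is enough to prove that $w(W)\leq50$.

We claim that $(A,B,D)$ is a good triple for $D\in\{U_1,U_2\}$. If two vertices of~$A$ had incomparable neighbourhoods in~$D$, then $A\cup D$ would contain an induced~$2P_2$, which would form a $P_1+2P_2$ with~$v$. The same argument applies to~$B$ and~$u$, so~(a) holds. Suppose that~(b) fails for non-adjacent $a\in A$ and $b\in B$. By symmetry, we may assume that some $d\in D$ is adjacent to~$a$ but not to~$b$. Some $d'\in D$ is adjacent to neither. Then~$d'$ and the edges~$ad$ and~$vb$ form an induced $P_1+2P_2$, a contradiction. This proves the claim.

Let~$M_1$ consist of the vertices of $A\cup B$ that are mixed on~$U_1$, and put $R_1=(A\cup B)\setminus M_1$. Let~$M_2$ consist of the vertices of~$R_1$ that are mixed on~$U_2$, and put $R_2=R_1\setminus M_2$. Lemma~\ref{l-bip} gives $w(R_2)\leq3$. Applying Lemma~\ref{l-triple} to $(A\cap R_1,B\cap R_1,U_2)$ and using Fact~1, we obtain
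\[
w(U_2\cup R_1)\leq\max\{29,3\}+7=36.
\]
If $A\cap M_1$ is non-empty, then by~(a) some vertex of~$U_1$ is complete to it. This vertex is also complete to~$U_2$, so $r(A\cap M_1,U_2)\leq3$ by Lemma~\ref{l-rank}. Likewise $r(B\cap M_1,U_2)\leq3$, and clearly $r(U_1,U_2)\leq1$. Lemma~\ref{l-triple} applied to $(A,B,U_1)$ gives $w(U_1\cup M_1)\leq29$ and $r(U_1\cup M_1,R_1)\leq7$. Therefore
\[
r(U_1\cup M_1,\,U_2\cup R_1)\leq3+3+1+7=14,
\]
and Fact~1 yields $w(W)\leq\max\{29,36\}+14=50$.
\qed

\end{document}
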